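\documentclass[preprint,aps,prd,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Does isospectrality single out General Relativity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational-wave detectors now measure the quasi-normal modes (QNMs) of merger remnants. In General Relativity (GR), the even and odd modes of a black hole have the same frequencies. Higher-curvature corrections usually split them, and the known quartic exception keeps the degeneracy only at large multipole number. This raises a question: Can a modified gravity (MG) theory change the Kerr spectrum and keep it exactly isospectral? We show that it can. (1) We construct local, covariant, purely metric theories in which Kerr is an exact solution and its perturbations obey one decoupled, separable equation. The two parities have identical spectra for all spins, multipoles and overtones, at finite coupling. (2) Within this class, any finite set of simple Kerr frequencies can be moved to arbitrarily prescribed nearby values. (3) These Lagrangians are non-polynomial and use the time orientation. We also give polynomial Lagrangians, invariant under parity and time reversal, that shift the spectrum and keep it isospectral for all spins and multipoles at first order in the coupling. Isospectrality is therefore not a unique signature of GR.
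\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) makes a sharp prediction for the last stage of a binary merger. The remnant is a Kerr black hole (BH), and it rings down in quasi-normal modes (QNMs) whose frequencies are fixed by its mass and spin. The modes come in two families, even and odd under parity. In GR the two families have the same frequencies and the same reflection probabilities~\cite{CD,Chandra,Li}. This property is called \emph{isospectrality}.

Isospectrality is attractive as a test of gravity because it compares two sectors of the same BH, and so needs no model of the deviation from GR. In their review of modified gravity (MG), Shankaranarayanan and Johnson~\cite{SJ} ask whether some signature separates GR from all MG theories, and propose this one for the strong-gravity regime. They define a diagnostic parameter, which we write as $\Delta_{\rm diag}$, as the normalized difference between the energies radiated in the two parities. They argue heuristically that it vanishes only for GR.

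We settle the question in the negative. We consider actions of the form
\begin{equation}
S=\frac{1}{2\kappa^2}\int d^4x\,\sqrt{-g}\,(R+L),
\label{action}
\end{equation}
where $L$ is a local scalar built from the metric, and obtain three results:
\begin{enumerate}
\item For an infinite family of $L$, the Kerr perturbations are exactly isospectral at finite coupling (Theorem~\ref{t1}).
\item This family realizes every sufficiently small displacement of any finite set of simple Kerr frequencies (Theorem~\ref{t2}).
\item For explicit polynomial $L$, the frequencies shift and remain isospectral at first order in the coupling (Theorem~\ref{t3}).
\end{enumerate}
None of these uses an expansion in the spin or in the inverse multipole number.

Section~\ref{why} explains why isospectrality has been regarded as special to GR. Sections~\ref{how} and \ref{poly} contain the constructions and proofs, and Sec.~\ref{what} discusses the consequences for observations. The signature is $(-,+,+,+)$, $\kappa^2=8\pi G$, and BH masses are in geometric units.

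\section{Why is isospectrality thought to be unique to GR?}
\label{why}

The degeneracy is easily lost. For example, it fails for the cubic and quartic corrections to the Einstein-Hilbert action~\cite{CFHM,Li}. A correction that leaves the linearized equations unchanged preserves it trivially, so the real issue is whether the spectrum can move without splitting. The closest results are the following.
\begin{enumerate}
\item \textbf{Eikonal isospectrality:} Cano and David~\cite{CanoDavid} found that no correction with up to eight derivatives is exactly isospectral, and that one quartic term is isospectral for $\ell\to\infty$. They suggested that this eikonal notion is the only one that extends beyond GR. Bah et al.~\cite{Bah} related it to electric-magnetic duality at the light ring.

\item \textbf{Corrections that preserve the background:} Higher-curvature terms can leave the Schwarzschild metric intact and still shift its QNMs~\cite{Nakashi,FengPeng}. Feng and Peng~\cite{FengPeng} give such a term, the discriminant of the Weyl tensor, and find that it splits the parities.

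\item \textbf{A sufficient criterion:} Weller et al.~\cite{Weller} showed that isospectrality follows when the perturbations are reconstructed from variables obeying a closed complex-linear system, and a phase rotation exchanges the parities. Their examples include Kerr--de Sitter, Kerr-Newman, and metric theories in which the Weyl scalars obey the unmodified Teukolsky equation.

\item \textbf{Parametrized equations:} One can deform the master equations by hand so that the two parities stay degenerate~\cite{Cardoso,CanoParam}. This does not supply an action.
\end{enumerate}
To our knowledge, no covariant metric theory has been given that shifts the Kerr or Schwarzschild spectrum and keeps it isospectral at every multipole, even at first order in the coupling. Our theories do so by realizing the mechanism identified in Ref.~\cite{Weller}.

\section{How to modify GR without splitting the spectrum?}
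\label{how}

\subsection{Perturbations of Kerr in GR}

We work in the exterior $r>r_+$ of a Kerr BH with $|a|<M$, in Boyer-Lindquist coordinates. Set
\[
\Delta=r^2-2Mr+a^2,\qquad \zeta=r-ia\cos\theta,\qquad \Sigma=|\zeta|^2 .
\]
Let $(l,n,m,\bar m)$ be the Kinnersley tetrad, and let
\[
D=l^\mu\partial_\mu=\partial_r+\Delta^{-1}\left[(r^2+a^2)\partial_t+a\,\partial_\phi\right].
\]
There are two discrete isometries. The reflection $\cP:\theta\to\pi-\theta$ fixes $l$ and $n$ and sends $m$ to $-\bar m$. Its eigenspaces are the two parity sectors. The reversal $\Theta:(t,\phi)\to(-t,-\phi)$ sends $l$ to $-2\Sigma n/\Delta$.

For a metric perturbation $h$, let $\cE h$ be the linearized Einstein tensor, and let $\psi=\cT h$ be the perturbation of $\Psi_0=C_{\mu\nu\rho\sigma}l^\mu m^\nu l^\rho m^\sigma$. It is gauge and tetrad invariant. A bar on an operator conjugates its coefficients, so that $\bar\cT=\cP\cT\cP$. A dagger denotes the adjoint for the bilinear pairing $\int d^4x\sqrt{-g}$, and $\cE^\dagger=\cE$.

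Let $\Sigma\cO$ be Teukolsky's spin $+2$ master operator~\cite{Teuk}, normalized to have principal part $\Sigma\Box$. We use the standard identities~\cite{Chr,Wald,WKD}
\begin{equation}
\cS\cE=\cO\cT,\qquad \cT\cS^\dagger=0,\qquad \cT\bar\cS^\dagger=-\tfrac12D^4 ,
\label{id1}
\end{equation}
where $\cS$ is Teukolsky's second-order source operator. They hold on arbitrary fields, not only on solutions. They are Eqs.~(32), (34a) and (34b) of Ref.~\cite{WKD}, whose $\cS_0$ and $\cO_0$ are $-1/2$ times ours. Since $D^\dagger=-\Sigma^{-1}D\Sigma$, taking adjoints and conjugates gives
\begin{equation}
\cE\bar\cS^\dagger=\bar\cT^\dagger\bar\cO^\dagger,\qquad \cS\cT^\dagger=0,\qquad \cS\bar\cT^\dagger=-\tfrac12\Sigma^{-1}D^4\Sigma .
\label{id2}
\end{equation}

To separate variables, write
\begin{equation}
\psi=e^{-i\omega t+im\phi}\,Y(\theta)\,e^{i\chi(r)}y(r),\qquad \chi'=\frac{K}{\Delta},\qquad K=(r^2+a^2)\omega-am .
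\label{sep}
\end{equation}
Here $Y$ is a spin $+2$ spheroidal harmonic with Teukolsky's separation constant $\lambda$. On such fields $D$ acts as $\partial_r$ on $y$. The operator $\Sigma\cO$ acts on $y$ as $\cH$, and $\Sigma\bar\cO^\dagger$ acts as $\tilde\cH$, where
\begin{align}
\cH&=\Delta\,\partial_r^2+(2iK+3\Delta')\,\partial_r+10i\omega r-\lambda ,\\
\tilde\cH&=\Delta\,\partial_r^2+(2iK-\Delta')\,\partial_r-6i\omega r-\lambda-4 .
\end{align}
The second statement holds because conjugating and transposing the master operator leaves its angular part unchanged and turns its radial part into the one for spin $-2$. The Leibniz rule gives the radial Teukolsky-Starobinsky identity~\cite{TP},
\begin{equation}
\cH\,\partial_r^4=\partial_r^4\,\tilde\cH .
\label{TS}
\end{equation}

The operator $\tilde\cH$ maps cubic polynomials to cubic polynomials, because the $r^4$ terms in $\tilde\cH r^3$ cancel. This map is invertible unless $\partial_r^4$ annihilates a nonzero solution of $\tilde\cH z=0$, that is, unless $\omega$ is \emph{algebraically special}. For $a=0$ its determinant is the familiar constant $[(\ell-1)\ell(\ell+1)(\ell+2)]^2+144M^2\omega^2$. Algebraically special frequencies are exceptional already in GR, and we exclude them throughout.

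Let $y_{\rm in}$ and $y_{\rm up}$ be the usual ingoing and outgoing solutions of $\cH y=0$, continued analytically from $\im\omega>0$. They behave as
\begin{equation}
y_{\rm in}\sim\Delta^{-2}e^{-2i\chi}\quad(r\to r_+),\qquad y_{\rm up}\sim r^{-5}\quad(r\to\infty).
\label{bc}
\end{equation}
With $p=\Delta^2e^{2i\chi}$, the Wronskian $W(\omega)=p\Delta\,(y_{\rm in}y_{\rm up}'-y_{\rm in}'y_{\rm up})$ is independent of $r$. Its zeros are the Kerr QNM frequencies. We call a QNM \emph{simple} if $\re\omega>0$, the angular eigenvalue is simple, and $W'(\omega)\neq0$. Modes with $\re\omega<0$ follow by complex conjugation.

\subsection{Constructing the action}

Our plan is to add a term proportional to $|\Psi_0|^2$ to the Lagrangian. To do this covariantly, we express $l$ and $r$ through the curvature. The idea of reading the Kerr parameters from curvature invariants is known; see, for instance, Ref.~\cite{AL}.

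Let $\cC$ be the self-dual Weyl tensor, viewed as a traceless $3\times3$ matrix acting on self-dual two-forms. On Kerr its eigenvalues are $(2,-1,-1)\,M/\zeta^3$, so
\begin{equation}
I\equiv\operatorname{tr}\cC^2=\frac{6M^2}{\zeta^6},\qquad J\equiv\operatorname{tr}\cC^3=\frac{6M^3}{\zeta^9}.
\end{equation}
For a general metric put $\xi=(I/J)^{1/3}$, with the principal branch, and define
\begin{gather}
\hat M=\left[\re\left(\nabla_\mu\xi\nabla^\mu\xi+2/\xi\right)\right]^{-3/2},\qquad \hat r=\hat M^{1/3}\re\xi,\qquad \hat\Sigma=\hat M^{2/3}|\xi|^2,\nonumber\\
v_\mu=\hat M^{1/3}\nabla_\mu\re\xi,\qquad \hat\Delta=\hat\Sigma\,v_\mu v^\mu .
\end{gather}
In the Kerr exterior $|\arg\zeta|<\pi/4$, so $\xi=\zeta/M^{1/3}$. Also $\nabla_\mu\zeta\nabla^\mu\zeta=1-2Mr/\Sigma$. Hence the five quantities reduce to $M$, $r$, $\Sigma$, $\nabla_\mu r$ and $\Delta$.

When the curvature is close to that of Kerr, $\cC$ has a simple eigenvalue near $2J/I$. Its eigenvector is a non-null two-form and so defines two real null directions. Exactly one of them contains a future-directed vector $k$ with $k^\mu v_\mu=1$. On Kerr, $k=l$. We take
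\begin{equation}
L=L_w=-\frac{w(\hat r,\hat M,\hat\Delta)}{\hat\Sigma}\,Q_{\mu\nu}Q^{\mu\nu},\qquad Q_{\mu\nu}=C_{\mu\alpha\nu\beta}k^\alpha k^\beta ,
\label{Lw}
\end{equation}
where $w$ is any real smooth function with compact support in $\{\hat r>\hat M>0,\ \hat\Delta>0\}$. The same contraction, with $k$ a wave vector, appears in the dispersion relation of Ref.~\cite{CanoDavid}. Three remarks complete the definition.
\begin{enumerate}
\item The conditions under which $\xi$, $\hat M$ and $k$ exist are open conditions on scalar invariants. We multiply $L_w$ by a smooth cutoff in these invariants, equal to one near the values they take on Kerr exteriors within the support of $w$. Then $L_w$ is a smooth function of the curvature and its first derivative for every metric, and it vanishes when the curvature is weak.

\item On a given BH, $w$ is a smooth function $w(r)$ with compact support in $(r_+,\infty)$. Every such function can be obtained.

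\item $L_w$ is parity invariant, but it uses the time orientation. One may instead treat $k$ as an auxiliary field, constrained to lie along either null direction with $k^\mu v_\mu=1$. The action is then invariant under time reversal, which exchanges the two solutions of the constraint, and Eq.~\eqref{Lw} describes one of the two branches.
\end{enumerate}

\subsection{Exact decoupling and isospectrality}

Outside the support of $w$, the linearized equations are those of GR. We can therefore define QNMs as in GR. A QNM is a solution of definite parity whose $\psi$ is nonzero, has the form \eqref{sep}, and is proportional to $y_{\rm in}$ near the horizon and to $y_{\rm up}$ near infinity. For such a solution $\bar\cT h=\pm\cP\psi$, so no further condition is needed.

\begin{theorem}\label{t1}
Every Kerr BH is an exact solution of the theory \eqref{action} with $L=L_w$. For every solution $h$ of the linearized equations, $\psi=\cT h$ obeys
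\begin{equation}
\Sigma\,\cO\psi=D^4(w\psi),
\label{master}
\end{equation}
which separates into the spheroidal equation of GR and the radial equation
\begin{equation}
\cH y=(wy)'''' .
\label{radial}
\end{equation}
Conversely, for every separated solution $\psi$ whose frequency is not algebraically special, there are solutions $h_+$ and $h_-$ with $\cP h_\pm=\pm h_\pm$ and $\cT h_\pm=\psi$. In particular, the two parities have the same QNM spectrum for all $a$, $\ell$, $m$ and $w$.
\end{theorem}

\begin{proof}
The tensor $Q_{\mu\nu}$ is symmetric, traceless and orthogonal to the null vector $k$. Hence $Q_{\mu\nu}Q^{\mu\nu}=2|\Psi_0|^2$ in any null tetrad whose first vector is $k$. As $\Psi_0$ vanishes on Kerr, so do $L_w$ and its first variation, and Kerr is a solution. Only the background value of the prefactor enters at second order:
\[
L_w=-\frac{2w}{\Sigma}\,|\cT h|^2+O(h^3).
\]
Using $\delta\!\int\!\sqrt{-g}\,R=-\int\!\sqrt{-g}\,G^{\mu\nu}\delta g_{\mu\nu}$, we obtain the exact linearized equation
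\begin{equation}
\cE h+\cA_0h=0,\qquad \cA_0=\cT^\dagger\,\frac{2w}{\Sigma}\,\bar\cT+\bar\cT^\dagger\,\frac{2w}{\Sigma}\,\cT .
\label{lin}
\end{equation}
By Eq.~\eqref{id2}, $\cS$ annihilates the first term of $\cA_0$, which is the only one containing $\bar\cT h$. What remains is
\begin{equation}
\cS\cA_0=-\Sigma^{-1}D^4\,w\,\cT .
\label{SA}
\end{equation}
Applying $\cS$ to Eq.~\eqref{lin} gives Eq.~\eqref{master}. Since $w$ depends only on $r$, the ansatz \eqref{sep} gives Eq.~\eqref{radial}.

For the converse, let $y$ solve Eq.~\eqref{radial} and choose any $z$ with $z''''=y$. By Eq.~\eqref{TS}, $(\tilde\cH z-wy)''''=0$, so $\tilde\cH z-wy$ is a cubic polynomial. As $\tilde\cH$ is invertible on cubics, we can add a cubic to $z$ so that
\[
z''''=y,\qquad \tilde\cH z=wy .
\]
Let $\Phi$ be given by Eq.~\eqref{sep} with $z$ in place of $y$, and set $h=-2\bar\cS^\dagger\Phi$. Equations \eqref{id1} and \eqref{id2} give
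\[
\cT h=D^4\Phi=\psi,\qquad \bar\cT h=0,\qquad \cE h=-2\bar\cT^\dagger\bar\cO^\dagger\Phi=-\bar\cT^\dagger\frac{2w}{\Sigma}\psi .
\]
Thus $h$ solves Eq.~\eqref{lin}. By parity invariance so does $\cP h$, and $\cT\cP h=\cP\bar\cT h=0$. The fields $h_\pm=h\pm\cP h$ have the stated properties. In both sectors, the QNMs are therefore the solutions of the single problem \eqref{radial}, \eqref{bc}.
\end{proof}

\subsection{How far can the frequencies move?}

Theorem~\ref{t1} would be empty if the common spectrum were still that of Kerr. We now show that any finite part of it can be adjusted freely near the Kerr values. The correction raises the order of the radial equation, so we give a direct existence proof at finite coupling.

\begin{theorem}\label{t2}
Fix a Kerr BH, an integer $d\ge2$, and simple QNMs with distinct frequencies $\omega_1,\dots,\omega_N$ and any labels $(\ell_j,m_j)$. For every sufficiently small $\delta\in\mathbb{C}^N$ there is a weight $w\ge0$, of size $O(|\delta|)$, for which each $\omega_j+\delta_j$ is an exact QNM frequency with labels $(\ell_j,m_j)$ in both parity sectors. The radial functions have $d$ locally square-integrable derivatives.
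\end{theorem}

\begin{proof}
We consider weights supported inside a fixed compact interval, to be chosen in Step 3. We write $\|w\|$ for the $C^{d+2}$ norm and $H^d$ for the Sobolev space on this interval.

\emph{Step 1: Reduction.} For compactly supported $f$, the solution of $\cH y=f''''$ with the conditions \eqref{bc} is
\[
(Gf)(r)=\frac{1}{W(\omega)}\int y_{\rm in}(r_<)\,y_{\rm up}(r_>)\,p(r')\,f''''(r')\,dr' .
\]
Normalize $y_{\rm in}=y_{\rm up}=y_j$ at $\omega=\omega_j$. Near this frequency,
\[
Gf=\frac{y_j}{\omega-\omega_j}\int\tilde y_jf\,dr+G_jf,\qquad \tilde y_j=\frac{(p\,y_j)''''}{W'(\omega_j)},
\]
where $\tilde y_j$ is evaluated at $\omega_j$ and $G_j$ is analytic in $\omega$. Suppose that
\begin{align}
y&=y_j+G_j(wy),\label{e1}\\
\omega-\omega_j&=\int\tilde y_j\,w\,y\,dr .\label{e2}
\end{align}
Then $y\neq0$. If $\omega\neq\omega_j$, these equations say that $y=G(wy)$, so $y$ is a QNM of Eq.~\eqref{radial}. If $\omega=\omega_j$, Eq.~\eqref{e2} says that $G(wy)$ has no pole there. Then $y$ is the sum of $G(wy)$ and the Kerr mode $y_j$, and is again a QNM.

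\emph{Step 2: Solving Eq.~\eqref{e1}.} Division of differential operators gives $\partial_r^4=\cH U_2+U_1$, where $U_1$ has order one and $U_2$ has leading term $\Delta^{-1}\partial_r^2$. For compactly supported $f$, it follows that $Gf=U_2f+\cH^{-1}U_1f$. The Green operator $\cH^{-1}$ gains two derivatives. Hence
\[
G_j=\Delta^{-1}\partial_r^2+b(r)\,\partial_r+U_0 ,
\]
where $b$ is smooth and $U_0$ is bounded on $L^2$ and on $H^d$, uniformly for $\omega$ near $\omega_j$.

We use an energy estimate of the type introduced by Kohn and Nirenberg~\cite{KN}. For smooth $y$ and $0\le i\le d$, put $x=y^{(i)}$. Then
\[
\partial_r^iG_j(wy)=\left(\frac{w}{\Delta}x'\right)'+b_i\,x'+b\,w\,x'+\cdots,\qquad b_i=(i-1)\left(\frac{w}{\Delta}\right)'+\frac{2w'}{\Delta},
\]
where the omitted terms have $L^2$ norm at most $C\|w\|\,\|y\|_{H^i}$. Multiply by $\bar x$, integrate, and take the real part. No boundary terms arise, since $w$ vanishes near the ends.
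\begin{itemize}
\item The first term gives $-\int w|x'|^2/\Delta$.
\item The second gives $-\frac12\int b_i'|x|^2$, because $b_i$ is real.
\item The third is at most $\int w|x'|^2/\Delta+\frac14\int|b|^2\Delta\,w|x|^2$, because $w\ge0$.
\end{itemize}
The terms with $|x'|^2$ cancel. For small $\|w\|$ we conclude that
\begin{equation}
\re\,\bigl(y-G_j(wy),\,y\bigr)\ge\tfrac12(y,y)
\label{coer}
\end{equation}
for the Hermitian inner products of both $L^2$ and $H^d$.

Only the values of $y$ on the support of $w$ enter the right side of Eq.~\eqref{e1}. We may therefore multiply that side by a fixed cutoff, equal to one near this support, and regard the interval as a circle. This does not affect Eq.~\eqref{coer}. Truncate the equation to finitely many Fourier modes. By Eq.~\eqref{coer}, the truncated equations have solutions that are uniformly bounded in $H^d$, and a weak limit solves the full equation. The right side of Eq.~\eqref{e1} extends this solution to the whole exterior.

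The $L^2$ form of Eq.~\eqref{coer}, applied to the difference of two solutions, shows that $y$ is unique and depends continuously on $w$ in $L^2$. The $H^2$ bound and Eq.~\eqref{e1} give $y-y_j=O(\|w\|)$ in $L^2$ on the support of $w$. Thus the right side of Eq.~\eqref{e2} is a continuous function of $w$ of the form
\begin{equation}
F_j(w,\omega)=\int\sigma_j\,w\,dr+O(\|w\|^2),\qquad \sigma_j=y_j\tilde y_j ,
\label{F}
\end{equation}
uniformly for $\omega$ near $\omega_j$.

\emph{Step 3: All linear shifts occur.} As $w$ ranges over nonnegative smooth functions of compact support, the vectors $(\int\sigma_jw\,dr)_j$ form a convex cone in $\mathbb{C}^N$. If this cone were not the whole space, it would lie in a closed half-space. There would then be constants $e_j$, not all zero, with $\re\sum_je_j\sigma_j(r)\ge0$ for all $r$.

The asymptotic series of $y_{\rm up}$ gives
\begin{equation}
\sigma_j=A_j\,r^{-6}e^{2i\omega_j\varrho}\left[1+O(1/r)\right],\qquad \varrho=r+2M\ln r,\qquad A_j\neq0 .
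\label{asym}
\end{equation}
Among the terms with $e_j\neq0$, keep those with the smallest $\im\omega_j$, and divide by their common growth factor. We obtain a real trigonometric sum in $\varrho$ whose frequencies $2\re\omega_j$ are positive and distinct. It is almost periodic, has mean zero and does not vanish identically. It therefore falls below a fixed negative number at arbitrarily large $\varrho$, while the discarded terms tend to zero. This is a contradiction, so the cone is all of $\mathbb{C}^N$.

Identify $\mathbb{C}^N$ with $\mathbb{R}^{2N}$, and choose weights $w_i^\pm\ge0$ whose linear shifts are plus and minus the $i$th basis vector. Fix the interval to contain their supports in its interior. For $X\in\mathbb{R}^{2N}$, the weight
\[
w_X=\sum_i\left[\max(X_i,0)\,w_i^++\max(-X_i,0)\,w_i^-\right]
\]
is nonnegative, depends continuously on $X$, and has linear shift $X$.

\emph{Step 4: Exact shifts.} Put $F(X)=(F_j(w_X,\omega_j+\delta_j))_j$. By Eq.~\eqref{F}, $F$ is continuous and $F(X)=X+O(|X|^2)$. For small $\delta$, the map $X\mapsto\delta+X-F(X)$ sends the ball $|X|\le2|\delta|$ into itself. Brouwer's theorem gives a point with $F(X)=\delta$, which is Eq.~\eqref{e2} for every $j$. The new frequencies are not algebraically special, by continuity. Theorem~\ref{t1} now supplies a metric perturbation of each parity.
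\end{proof}

\section{Can a polynomial Lagrangian do the same?}
\label{poly}

In an effective field theory, the corrections are polynomials in the curvature and its derivatives, and one works to first order in their couplings. We now show that shifted, isospectral QNMs occur in this setting too.

\subsection{The Lagrangian}

The matrix
\begin{equation}
Z=I\,\cC^2-J\,\cC-\tfrac13I^2\,\mathbf{1}
\end{equation}
is symmetric and traceless, so it defines a self-dual tensor with the symmetries of the Weyl tensor. Substituting the eigenvalues shows that it vanishes on every type D space-time. We introduce its Bel-Robinson tensor and a vector,
\begin{equation}
B_{\mu\nu\rho\sigma}=Z_{\mu\alpha\rho\beta}\,\bar Z_\nu{}^\alpha{}_\sigma{}^\beta,\qquad V_\mu=\re\left[(\nabla_\alpha I\nabla^\alpha I)\,\bar I^2\bar J\,\nabla_\mu I\right].
\end{equation}
For an integer $s\ge0$ and a coupling $\epsilon$, we take $L=\epsilon L^{(s)}$, with
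\begin{equation}
L^{(s)}=|I|^{2s}\,B_{\mu\nu\rho\sigma}\,V^\mu\,\nabla^\nu\nabla^\rho\nabla^\sigma\re I .
\label{Ls}
\end{equation}
This is a real polynomial with $52+8s$ derivatives, invariant under parity and time reversal. It is quadratic in $Z$, so Kerr is an exact solution.

To find the quadratic action, we linearize $Z$ about Kerr in an orthonormal frame. Changes in $\Psi_2$ rescale $\cC$, and changes in $\Psi_1$ and $\Psi_3$ rotate it. Both keep $Z=0$ at first order. The changes $\psi_0=\psi$ and $\psi_4$ in $\Psi_0$ and $\Psi_4$ form the traceless part of $\delta\cC$ on the eigenspace with eigenvalue $-J/I$. For them $\delta I=\delta J=0$, and $\delta Z=(-2J-J)\,\delta\cC$. Hence, at second order,
\begin{equation}
B=9|J|^2\left(|\psi_0|^2\,nnnn+|\psi_4|^2\,llll+\psi_0\bar\psi_4\,\bar m\bar m\bar m\bar m+\bar\psi_0\psi_4\,mmmm\right).
\label{B}
\end{equation}
On Kerr, $\nabla_\mu I=-6I\,\nabla_\mu\zeta/\zeta$, which gives
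\begin{equation}
V_\mu=-6^9M^{13}\,\Sigma^{-21}\left(1-\frac{2Mr}{\Sigma}\right)\nabla_\mu r .
\end{equation}
This vector is orthogonal to $m$, so it removes the last two terms of Eq.~\eqref{B}. The first two terms contribute pieces that are exchanged by $\Theta$. The linearized equation is therefore
\begin{equation}
\cE h+\epsilon\,(\cA_0+\Theta\cA_0\Theta)\,h=0 ,
\label{lin2}
\end{equation}
where $\cA_0$ is the operator in Eq.~\eqref{lin}. Since $l$ is geodesic with affine parameter $r$, and $n=-(\Delta/2\Sigma)\,\Theta l$, the weight is
\begin{equation}
w(r,\theta)=-\frac92\,\Sigma\,|J|^2|I|^{2s}\left(\frac{\Delta}{2\Sigma}\right)^{4}V_r\;\partial_r^3\re I .
\label{wpoly}
\end{equation}
It is even under $\cP$ and extends analytically in $r$ to $\re r>0$. Equation \eqref{SA} still holds, because its derivation made no assumption on $w$.

\subsection{Equality of the shifts}

We use the standard eigenvalue perturbation method for QNMs~\cite{HZ,Li,Green}. Fields with labels $(-\omega,-m)$ and $(\omega,m)$ are paired by
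\[
\langle f,g\rangle=\int_\gamma dr\int_0^\pi d\theta\,\Sigma\sin\theta\;f\cdot g .
\]
The contour $\gamma$ circles $r_+$, and both its ends run to infinity along a ray at an angle between $|\arg\omega|$ and $\pi/2$. The modes decay exponentially there, so integration by parts produces no boundary terms. If $h_\pm$ is a Kerr QNM of definite parity, pairing Eq.~\eqref{lin2} with $\Theta h_\pm$ gives its first-order shift,
\begin{equation}
\delta\omega_\pm=-\epsilon\,\frac{\langle\Theta h_\pm,(\cA_0+\Theta\cA_0\Theta)h_\pm\rangle}{\langle\Theta h_\pm,(\partial_\omega\cE)h_\pm\rangle}.
\label{shift}
\end{equation}
As usual in this method, we assume that no other multipole has the same $(\omega,m)$ and that the denominator is nonzero.

\begin{theorem}\label{t3}
In the theory $L=\epsilon L^{(s)}$, every simple Kerr QNM has $\delta\omega_+=\delta\omega_-$, for any spin. For each simple Schwarzschild QNM, this common shift is nonzero for all sufficiently large $s$. For such $s$, it remains nonzero as the mode is continued in $a$ through simple modes, except at isolated spins.
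\end{theorem}

\begin{proof}
Let $\psi$ be the Teukolsky QNM \eqref{sep}. The field $\Phi=e^{i\omega t-im\phi}\,Y\Delta^2e^{i\chi}y$ solves $\cO^\dagger\Phi=0$. The two parity modes can be taken to be
\[
h_\pm=\Theta\,(1\pm\cP)\,\cS^\dagger\Phi .
\]
This is the usual reconstruction in the outgoing radiation gauge~\cite{Chr,Wald}. It satisfies $\cT h_\pm=c_\pm\psi$, with $c_\pm\neq0$ away from algebraically special frequencies.

Differentiate $\cS\cE=\cO\cT$ with respect to $\omega$, and use $\cE h_\pm=0$ and $\cO^\dagger\Phi=0$. The two terms of $\Theta h_\pm$ contribute equally by parity, so the denominator of Eq.~\eqref{shift} is
\[
2\langle\Phi,\cS(\partial_\omega\cE)h_\pm\rangle=2c_\pm\langle\Phi,(\partial_\omega\cO)\psi\rangle .
\]
In the numerator, $\Theta$ is an isometry and $\cA_0^\dagger=\cA_0$. Hence
\[
\langle\Theta h_\pm,\Theta\cA_0\Theta h_\pm\rangle=\langle h_\pm,\cA_0\Theta h_\pm\rangle=\langle\Theta h_\pm,\cA_0h_\pm\rangle .
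\]
By Eq.~\eqref{SA}, the numerator is therefore
\[
4\langle\Phi,\cS\cA_0h_\pm\rangle=-4c_\pm\langle\Phi,\Sigma^{-1}D^4(w\psi)\rangle .
\]
The constants $c_\pm$ cancel. Four integrations by parts give
\begin{equation}
\delta\omega_+=\delta\omega_-=\frac{2\epsilon}{\langle\Phi,(\partial_\omega\cO)\psi\rangle}\int_\gamma dr\int_0^\pi d\theta\,\sin\theta\;w\,Y^2\,y\,(py)'''' .
\label{common}
\end{equation}

Now set $a=0$. Then $Y$ is real, and the weight \eqref{wpoly} is a nonzero constant times $r^{-12s}$ times a fixed rational function of $r$. Near the horizon, $py$ is analytic and $y$ is $(r-2M)^{-2-4iM\omega}$ times an analytic function. Moreover, $(py)''''$ does not vanish identically, by Eq.~\eqref{asym}. The integral in Eq.~\eqref{common} is thus a nonzero multiple of
\[
\int_\gamma(r/2M)^{-12s}\,(r-2M)^\beta f(r)\,dr ,
\]
where $f$ is independent of $s$, analytic and nonzero at $r=2M$, and $\beta+4iM\omega$ is an integer. Substitute $r=2Me^\tau$. Watson's lemma for loop integrals~\cite{Olver} shows that, as $s\to\infty$, this integral is asymptotic to a nonzero constant times $s^{-\beta-1}/\Gamma(-\beta)$. Since $\im\beta=-4M\re\omega\neq0$, the factor $1/\Gamma(-\beta)$ is nonzero.

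Finally, the integral in Eq.~\eqref{common} is analytic in $a$ along a branch of simple modes. If it is nonzero at $a=0$, its zeros are isolated.
\end{proof}

For non-rotating BHs, the vector $V$ is unnecessary. Spherical symmetry already removes the last two terms of Eq.~\eqref{B} from $B_{\mu\nu\rho\sigma}\nabla^\mu\nabla^\nu\nabla^\rho\nabla^\sigma\re I$. The same proof gives $\delta\omega_+=\delta\omega_-$ for this operator, which has 24 derivatives.

\section{What are the observational consequences?}
\label{what}

\noindent\textbf{The energy diagnostic can vanish outside GR:} Take the theory \eqref{Lw} and a real frequency. Near the horizon and near infinity, the perturbations obey the equations of GR. The Teukolsky-Press formulas~\cite{TP} then give the incident, reflected and absorbed fluxes of a definite-parity mode from the asymptotic amplitudes of $y$, with no dependence on the parity. By Theorem~\ref{t1}, $h_+$ and $h_-$ share the same $y$, so they share all three fluxes. Equally excited parities return equal energies, and $\Delta_{\rm diag}$ vanishes just as it does in GR. A measured splitting would still be evidence against vacuum GR, but a null result does not establish GR.

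\medskip
\noindent\textbf{Isospectrality does not restrict small shifts:} One might hope that an exactly isospectral theory must at least obey relations among its frequency shifts. Theorem~\ref{t2} shows that there is no such relation among finitely many simple modes of a given BH with distinct frequencies. In particular, a ringdown analysis that assigns one independent complex shift to each such mode, common to both parities, is realized by a covariant action when the shifts are small.

\medskip
\noindent\textbf{The absolute frequencies are needed:} In the theory \eqref{Lw}, the stationary metric is exactly Kerr and the action is exactly that of GR at weak curvature. Tests of the stationary geometry, weak-field tests and the comparison of the two parities all return the GR answer. The modification does show up when several measured frequencies are compared with the Kerr spectrum for a single mass and spin.

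\section{Future outlook}

We have shown that a covariant modification of GR can move the Kerr spectrum while keeping the two parities exactly degenerate. The reason is the identity $\cS\cT^\dagger=0$: a term $|\Psi_0|^2$ in the action does not couple $\Psi_0$ to its conjugate.

Our Lagrangians were designed for this purpose, and we do not propose them as fundamental theories. Their field equations contain higher derivatives, and we have not studied ghosts or well-posedness. At finite coupling there may be modes with no counterpart in GR, although Theorem~\ref{t1} applies to these as well.

Three questions remain open. First, we proved isospectrality of the polynomial theories only at first order. At the next order, $\psi_0$ and $\psi_4$ mix through the off-shell terms in Eqs.~(34c) and (34e) of Ref.~\cite{WKD}, and we expect that further operators are needed to compensate. Second, we made no attempt to minimize the number of derivatives. Ref.~\cite{CanoDavid} excludes eight or fewer, and the lowest order at which a shifted, isospectral spectrum occurs is unknown. Third, our examples use derivatives of the curvature. It would be useful to know whether the test proposed in Ref.~\cite{SJ} is conclusive among Lagrangians that are algebraic in the Riemann tensor and change the spectrum.

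\end{document}
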